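\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\lead}{\operatorname{top}}
\newcommand{\res}[1]{(#1)_p}

\begin{document}
\begin{frontmatter}

\title{A Short Proof that Monomial Kummer Spaces are Standard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Chapman, Grynkiewicz,
Matzri, Rowen and Vishne that monomial Kummer subspaces of a cyclic division
algebra of prime degree $p$ are standard. The proof applies in characteristic
zero and in large characteristic. Some such restriction is necessary: the
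theorem was stated for every characteristic greater than $p$, but it fails for
$p=17$ in characteristic $67$. The dimension bound $p+1$, for monomial Kummer
spaces and for all Kummer spaces in the generic cyclic algebra, is proved in
every characteristic other than $p$.
\end{abstract}

\begin{keyword}
Cyclic Algebras, Kummer Spaces, Generic Algebras, Zero Sum Sequences, Dedekind Sums
\MSC[2020] Primary 16K20; Secondary 11B75, 11F20
\end{keyword}

\end{frontmatter}

\section{Introduction}

Let $A$ be a division algebra of prime degree $p$ over its center $F$. An
element $v\in A$ is called Kummer if $v\notin F$ and $v^p\in F$, and an
$F$-subspace of $A$ is called Kummer if all of its nonzero elements are.
Suppose that $A$ is cyclic and that $F$ contains a primitive $p$th root of
unity $\rho$. We may then choose generators so that
\begin{equation}\label{pres}
A=F[x,y \mid x^p=\alpha,\ y^p=\beta,\ yx=\rho xy],\qquad \alpha,\beta\in F^\times .
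\end{equation}

\begin{defn}
A subspace of $A$ is {\bf monomial} if it has a basis consisting of products
$x^ay^b$.
\end{defn}

Large Kummer spaces give bounds on symbol length \cite{Matzri}, and one would
like to know how large they can be. The basic example is $Fx+F[x]y$, of
dimension $p+1$. Subspaces of spaces of this kind are called standard.
Chapman, Grynkiewicz, Matzri, Rowen and Vishne \cite{CGMRV} showed that all
monomial Kummer spaces are standard, and deduced that $p+1$ bounds the
dimension of every Kummer space in the generic cyclic algebra. (We quote
hypotheses and numbering from the arXiv version of their paper.) The generic
bound was later obtained by a pigeonhole argument in \cite{Chapman}, which
does not address the classification.

The proof in \cite{CGMRV} translates the classification into a question about
short zero sums in $\Fp^2$, and we keep this translation. Two steps follow.
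For three monomials it quotes the theorem that minimal zero-sum sequences of
length four over $\Z/p\Z$ have index one (see \cite{LPYZ,GV}). For more
monomials it examines pairs of such triples case by case, and removes several
exceptional configurations by hand.

The quoted theorem is equivalent to the prime case of White's theorem on empty
lattice tetrahedra \cite{White}. It has proofs through the nonvanishing of
Dirichlet $L$-values \cite{MS,LYYZ}, and elementary proofs that compare the
jumps of the functions $\lfloor ka/p\rfloor$, as in \cite{KR}. Here it comes
from a single sum computed modulo $p^2$. The congruence we use,
\eqref{dedekind} below, is the classical
$12p\,s(a,p)\equiv a+a^{-1}\pmod p$ for Dedekind sums (see \cite{RG}, and
\cite{JRW} for a similar use). The closest precedent we know for applying such
sums to this problem is the work of Ge \cite{Ge}. In place of the case
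analysis we use a count: a fourth monomial in the wrong position would force
an arithmetic progression in $\Fp$ to be an interval. The two steps are proved
in full in Section~\ref{sec:mon}.

In this paper we prove the classification for every prime $p$, when
$\operatorname{char}F$ is $0$ or exceeds $(p!)^p$ (Corollary~\ref{main}). In
\cite{CGMRV} it is stated for $p\geq5$ and $\operatorname{char}F$ either $0$
or greater than $p$. \emph{In that generality it is false.} Lemma~2.7 of
\cite{CGMRV} shows that a certain cyclotomic integer is nonzero, but its image
in $F$ can vanish, and Section~\ref{sec:ex} gives a nonstandard monomial
Kummer space with $p=17$ in characteristic $67$. For a given $p$, we do not
determine which of the finitely many remaining characteristics are
exceptional. The two dimension bounds of \cite{CGMRV} are not affected. We
prove them, without the classification, in every characteristic other than $p$
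(Proposition~\ref{bound} and Theorem~\ref{generic}).

\section{Kummer subspaces}

Throughout, $p$ is any prime and $A$ is a division algebra presented as in
\eqref{pres}. In particular $F$ is infinite and $\operatorname{char}F\neq p$.
We write $\tr$ for the reduced trace. If $v$ is Kummer and $0<n<p$, then $v^n$
is Kummer, with reduced characteristic polynomial $\lambda^p-v^{np}$. Hence
$\tr(v^n)=0$.

\subsection{Standard subspaces}

For a Kummer element $u$ and $1\leq k\leq p-1$, let
$$V_k(u)=Fu+\{w\in A : wu=\rho^kuw\}.$$

\begin{defn}
A Kummer subspace is {\bf standard} if some $V_k(u)$ contains it.
\end{defn}

For $s=(a,b)\in\Fp^2$, with $0\leq a,b<p$, put $e_s=x^ay^b$. If $s'=(a',b')$,
then
$$e_se_{s'}\in F^\times e_{s+s'}\qquad\text{and}\qquad
e_se_{s'}=\rho^{\,ba'-ab'}e_{s'}e_s .$$
The monomial subspaces are the spaces $V_S=\sum_{s\in S}Fe_s$ with
$S\subseteq\Fp^2$.

\begin{rem}\label{shape}
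Let $r,s$ be a basis of $\Fp^2$. Then $e_r$ is Kummer, and there is a single
$k\neq0$ in $\Fp$ such that $e_ge_r=\rho^ke_re_g$ for all $g\in s+\Fp r$. So
$V_S\subseteq V_k(e_r)$ whenever $S\subseteq\{r\}\cup(s+\Fp r)$.
\end{rem}

\subsection{Necessary conditions for being Kummer}

Let $n=i_1+\dots+i_t$. As in \cite{CGMRV}, we write
$v_1^{i_1}*\cdots*v_t^{i_t}$ for the coefficient of
$\lambda_1^{i_1}\cdots\lambda_t^{i_t}$ in
$(\lambda_1v_1+\dots+\lambda_tv_t)^n$. It is a sum of $n!/(i_1!\cdots i_t!)$
words in the $v_j$. Suppose that the $v_j$ lie in a Kummer space. Since $F$ is
infinite, we may compare coefficients, and we find that this element has trace
zero if $0<n<p$, and lies in $F$ if $n=p$.

\begin{prop}\label{bound}
A monomial Kummer space $V_S$ has dimension at most $p+1$.
\end{prop}

\begin{proof}
If $s,s'\in S$ lie on the same line through the origin, then $e_s$ and
$e_{s'}$ commute. Thus $p\,e_s^{p-1}e_{s'}=e_s^{p-1}*e_{s'}\in F$, which gives
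$s=s'$ (compare \cite[Remark~2.4]{CGMRV}). The $p+1$ lines through the origin
cover $\Fp^2$, so $|S|\leq p+1$.
\end{proof}

\begin{defn}
A set $S\subseteq\Fp^2$ is {\bf admissible} if every nonempty zero sum of
elements of $S$, with repetitions allowed, has at least $p$ terms.
\end{defn}

The next lemma is the only place where the characteristic is restricted. Apart
from the norm estimate, its proof is that of
\cite[Lemmas~2.6 and~2.7]{CGMRV}.

\begin{lem}\label{translate}
Assume that $\operatorname{char}F$ is $0$ or greater than $(p!)^p$. If $V_S$
is Kummer, then $S$ is admissible.
\end{lem}

\begin{proof}
Suppose that $i_1s_1+\dots+i_ts_t=0$, where $s_j\in S$ and
$0<n=\sum i_j<p$. Then $\gamma=e_{s_1}^{i_1}\cdots e_{s_t}^{i_t}\in F^\times$.
Each of the $M=n!/\prod i_j!$ words in $e_{s_1}^{i_1}*\cdots*e_{s_t}^{i_t}$ is
$\gamma$ times a power of $\rho$. The trace of their sum is therefore
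$p\gamma\bar c$, where $c\in\Z[\zeta]$ is a sum of $M$ powers of
$\zeta=e^{2\pi i/p}$ and $\bar c$ is its image under $\zeta\mapsto\rho$. This
trace vanishes, so $\bar c=0$.

On the other hand $c\neq0$, because $c$ maps to $M\neq0$ in
$\Z[\zeta]/(1-\zeta)=\Fp$. So the norm of $c$ is a nonzero integer, of
absolute value at most $M^{p-1}<(p!)^p$. It is a multiple of $c$ in
$\Z[\zeta]$ and is nonzero in $F$, contradicting $\bar c=0$.
\end{proof}

\section{Monomial Kummer subspaces}\label{sec:mon}

We now classify the admissible sets. Write $\res{a}$ for the least nonnegative
residue of $a$ modulo $p$. An admissible set does not contain $0$, and any two
of its elements are linearly independent. Indeed, if $s'=cs$ with
$2\leq c\leq p-1$, then $s'+(p-c)s$ is a zero sum with fewer than $p$ terms.

\subsection{Three monomials}

\begin{prop}\label{three}
If three points $s_1,s_2,s_3$ of an admissible set are not collinear, then one
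of them is a multiple of the difference of the other two.
\end{prop}

\begin{proof}
Take a nontrivial relation $a_1s_1+a_2s_2+a_3s_3=0$ with $a_i\in\Z$. Modulo
$p$, each $a_i$ is nonzero by pairwise independence, and $\sum a_i$ is nonzero
because the points are not collinear. Rescale so that $\sum a_i\equiv1$. It
suffices to show that some $a_i\equiv1$: if, say, $a_3\equiv1$, then
$a_1\equiv-a_2$ and $s_3=a_2(s_1-s_2)$.

For $0<k<p$, multiplying the relation by $k$ gives a zero sum with
$\sigma(k)=\sum_i\res{ka_i}$ terms. Thus $\sigma(k)\geq p$, and since
$\sigma(k)\equiv k$ we get $\sigma(k)\geq p+k$. But
$\sigma(k)+\sigma(p-k)=3p$, so
\begin{equation}\label{sigma}
\res{ka_1}+\res{ka_2}+\res{ka_3}=p+k\qquad(0<k<p).
\end{equation}
If $p\leq3$, the case $k=1$ already shows that some $\res{a_i}=1$.

Let $p\geq5$. Then $Q=\sum_{k=1}^{p-1}k^2=p(p-1)(2p-1)/6$ is divisible by $p$
but not by $p^2$. For $a$ prime to $p$, sum the congruences
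$(\res{ka}-ka)^2\equiv0\pmod{p^2}$ over $k$. As the $\res{ka}$ are a
permutation of $1,\dots,p-1$, dividing by $a$ gives
\begin{equation}\label{dedekind}
2\sum_{k=1}^{p-1}k\,\res{ka}\equiv(a+a^{-1})\,Q\pmod{p^2}.
\end{equation}
Add these for $a=a_1,a_2,a_3$. By \eqref{sigma}, the left sides add up to
$p^2(p-1)+2Q$. Hence $\sum a_i+\sum a_i^{-1}\equiv2\pmod p$, that is,
$\sum a_i^{-1}\equiv1$. Therefore
$$\prod_i(1-a_i)\equiv\Bigl(1-\sum a_i\Bigr)
+a_1a_2a_3\Bigl(\sum a_i^{-1}-1\Bigr)\equiv0\pmod p. \qedhere$$
\end{proof}

\subsection{Any number of monomials}

\begin{thm}\label{sets}
Every admissible set $S$ is contained in $\{r\}\cup(s+\Fp r)$ for some basis
$r,s$ of $\Fp^2$.
\end{thm}

\begin{proof}
This is clear if $|S|\leq1$. It also holds if $|S|\geq2$ and $S$ lies on a
line, since by independence that line misses the origin. So assume that $S$ is
not collinear.

\medskip\noindent
\emph{Case 1: $S$ contains elements $r$, $s$ and $r+s$.} Use coordinates in
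the basis $r,s$. For integers $a,b\geq0$, the point $(a,b)$ is a sum of
$\max(a,b)$ terms taken from these three elements. Every element of $S$ other
than $r,s$ has the form $(a,b)$ with $0<a,b<p$. Adding $(p-a,p-b)$ to it gives
a zero sum with $1+p-\min(a,b)$ terms, so $a=1$ or $b=1$. Moreover, $S$ cannot
contain both $(a,1)$ and $(1,b)$ with $1<a,b<p$, since
$$(a,1)+(1,b)+(p-1-a,\;p-1-b)$$
would be a zero sum with at most $2+(p-3)$ terms. So $S$ lies in
$\{r\}\cup(s+\Fp r)$ or in $\{s\}\cup(r+\Fp s)$.

\medskip\noindent
\emph{Case 2: no element of $S$ is a sum of two elements of $S$.} By
Proposition~\ref{three}, $S$ contains distinct elements $r$, $s$ and
$s'=s+tr$, where $0<t<p$. The assumption of this case gives $t\neq1,p-1$.
Suppose that some $g\in S$ lies outside $\{r\}\cup(s+\Fp r)$, and write
$-g=is+hr$ with $0\leq i<p$. Then $i\neq0$ by independence, and $i\neq p-1$
because $g\notin s+\Fp r$. For $0\leq j\leq i$ we have the zero sum
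$$g+(i-j)s+js'+\res{h-jt}\,r=0,$$
so $\res{h-jt}\geq p-1-i$. The $i+1$ distinct residues $h,h-t,\dots,h-it$ thus
lie in the interval $I=\{p-1-i,\dots,p-1\}$. Since $|I|=i+1$, they fill it.
Consequently $h+t$ is the only element of $I+t$ outside $I$.

Translation by $t$ moves exactly $\min(t,\,p-t,\,|I|,\,p-|I|)$ elements out of
an interval $I$ of $\Fp$. The first three of these numbers are at least $2$,
so $|I|=p-1$. Then $i=p-2$, and $h+t$ is the one residue missing from $I$,
namely $0$. This gives $g=2s+tr=s+s'$, contrary to the assumption.
\end{proof}

\begin{cor}\label{main}
If $\operatorname{char}F$ is $0$ or greater than $(p!)^p$, then all monomial
Kummer subspaces of $A$ are standard.
\end{cor}

\begin{proof}
Combine Lemma~\ref{translate}, Theorem~\ref{sets} and Remark~\ref{shape}.
\end{proof}

\section{The generic cyclic algebra}

Let $F_0$ be any field containing a primitive $p$th root of unity $\rho$, and
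let $T=F_0[x,y\mid yx=\rho xy]$, whose center is $F_0[x^p,y^p]$. Inverting the
nonzero central elements gives the generic cyclic division algebra
$D=\bigoplus_sFe_s$, with center $F=F_0(x^p,y^p)$.

Order the exponents $(a,b)\in\Z^2$ lexicographically. For $0\neq v\in T$, let
$\lead(v)$ be the leading term of $v$, and let $d(v)\in\Fp^2$ be its exponent
modulo $p$. Then $\lead(uv)=\lead(u)\lead(v)$. As in \cite{CGMRV,Chapman} we
pass to leading terms, after which the proof of Proposition~\ref{bound}
applies.

\begin{thm}\label{generic}
If $V\subseteq D$ is a Kummer space, then $\dim_FV\leq p+1$.
\end{thm}

\begin{proof}
Let $S=\{d(v):0\neq v\in V\cap T\}$. Every nonzero element of $V$ has an
$F^\times$-multiple $v\in T$, and the component of $v$ in $Fe_{d(v)}$ is
nonzero. So the coordinate projection $V\to\bigoplus_{s\in S}Fe_s$ is
injective, and $\dim_FV\leq|S|$.

Let $u,v\in V\cap T$ be nonzero, with $d(u)$ and $d(v)$ on the same line
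through the origin. Then $\lead(u)$ and $\lead(v)$ commute, so the central
element $u^{p-1}*v$ has leading term $p\,\lead(u)^{p-1}\lead(v)$. Hence
$(p-1)d(u)+d(v)=0$, that is, $d(u)=d(v)$. It follows that $|S|\leq p+1$.
\end{proof}

\section{A nonstandard space in positive characteristic}\label{sec:ex}

This section is not needed for the proofs above. It shows that the hypothesis
of Corollary~\ref{main} cannot be relaxed to $\operatorname{char}F>p$. The
exponents are suggested by a known lattice tetrahedron with a single interior
lattice point, the one with weights $(2,3,5,7)$ (see \cite{Kasprzyk}).

Choose $q\in\mathbb{F}_{67^2}$ with $q+q^{-1}=33$, and put
$[n]=(q^n-q^{-n})/(q-q^{-1})$. The recurrence $[n+1]=33[n]-[n-1]$ gives
$$[1],\dots,[9]\;=\;1,\ 33,\ 16,\ 26,\ 38,\ 22,\ 18,\ 36,\ 31 .$$
Since $[8]+[9]=0$ and $q\neq\pm1$, the order of $q$ is $17$. Let $D$ be the
generic algebra with $p=17$, $F_0=\mathbb{F}_{67^2}$ and $\rho=q^2$.

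\begin{prop}\label{example}
Let $z=x^7y^6$. The subspace $V=Fx+Fy+Fz$ of $D$ is Kummer and is not
standard.
\end{prop}

\begin{proof}
A word with $i$, $j$, $k$ letters $x$, $y$, $z$ has trace zero unless
$i\equiv-7k$ and $j\equiv-6k\pmod{17}$. For $k=1,\dots,16$, the numbers
$(-7k)_{17}+(-6k)_{17}+k$ are
$$22,\,10,\,32,\,20,\,25,\,30,\,18,\,23,\,28,\,33,\,21,\,26,\,31,\,19,\,41,\,29 .$$
So the only solution with $0<i+j+k<17$ is $(3,5,2)$. It is enough to show that
$\tau=\tr(x^3*y^5*z^2)$ vanishes. For then $\tr(v^n)=0$ for all $v\in V$ and
$0<n<17$, and Newton's identities show that $V$ is Kummer.

The trace is invariant under cyclic shifts, and two of the ten letters are
$z$. Hence
$$\tau=5\sum_{i=0}^3\sum_{j=0}^5
\tr\bigl(z\,(x^i*y^j)\,z\,(x^{3-i}*y^{5-j})\bigr).$$
By the $q$-binomial theorem, $x^i*y^j=q^{ij}B(i,j)\,x^iy^j$, where
$B(i,j)=\prod_{m=1}^i[j+m]/[m]$. Also
$$z\,x^iy^j\,z\,x^{3-i}y^{5-j}=\rho^{\,78-6i+10j-ij}x^{17}y^{17}.$$
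The total exponent of $q$ in the $(i,j)$ term is
$171-17i+17j\equiv1\pmod{17}$, so
$$\tau=85\,q\,x^{17}y^{17}\sum_{i,j}B(i,j)\,B(3-i,5-j).$$
Here $B(0,j)=1$, and the other values in $\mathbb{F}_{67}$ are
$$\begin{array}{c|rrrrrr}
j&0&1&2&3&4&5\\ \hline
B(1,j)&1&33&16&26&38&22\\
B(2,j)&1&16&39&34&3&12\\
B(3,j)&1&26&34&30&62&27
\end{array}$$
The terms with $i=0$ add up to $180$, and those with $i=1$ add up to
$12+99+544+1014+608+22=2299$. By symmetry the whole sum is
$2(180+2299)=2\cdot37\cdot67$, so $\tau=0$.

Finally, in a space $V_k(u)$ every product of $n$ elements, $0<n<p$, has trace
zero. Indeed, by linearity we may assume that each factor is $u$ or satisfies
$wu=\rho^kuw$. Then either the product is $u^n$, or conjugation by $u$
multiplies it by a root of unity other than $1$. But $x^3y^5z^2$ is a product
of ten elements of $V$ and is a nonzero scalar, so its trace is nonzero. Thus
$V$ is not standard.
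\end{proof}

\begin{rem}
Together with Theorem~\ref{sets}, the last paragraph gives a form of the
classification that holds in every characteristic other than $p$: a monomial
Kummer space is standard if and only if all products of $n$ of its elements,
$0<n<p$, have trace zero.
\end{rem}

\end{document}
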